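\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Obstructions to $q$-deforming the Aomoto complex via sign systems}
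\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ be a complex hyperplane arrangement. For a complexified real line arrangement, Yoshinaga found a basis of the Orlik--Solomon algebra in which the Aomoto complex, with every entry replaced by its $q$-analogue, computes rank one local system cohomology. He asked whether such bases exist for complex arrangements of higher dimension. We show that the answer is negative in every dimension $\geq 2$. The obstruction is a set of sign vectors which behaves like the set of chambers of a real arrangement, and which any such basis produces. As an application, for an irreducible reflection group of rank $\geq 3$ other than $G_{24}$, such a basis exists in degrees $\leq 2$ exactly when the group is real. We also determine all bases for which the $q$-deformed matrices form a complex in these degrees.
\end{abstract}

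\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Throughout, $\A$ is an arrangement of $n$ affine hyperplanes in $\C^\ell$ with $\ell\geq 2$. We write $M$ for its complement and $A^\bullet=H^\bullet(M,\Z)$ for its Orlik--Solomon algebra.

By \cite{OS}, the ring $A^\bullet$ depends only on the intersection poset of $\A$. The cohomology of $M$ with coefficients in a rank one local system is much harder to describe. Its combinatorial counterpart is the \emph{Aomoto complex} $(A^\bullet,\omega\wedge)$ of a class $\omega$ of degree one. Over $\C$ this complex gives the right answer for local systems near the trivial one \cite{ESV}, but it misses, for instance, the translated components found by Suciu \cite{Su}. On the other hand, $M$ has a minimal cell structure \cite{DP,Ra}, and the cochain complex of its universal abelian cover has the Aomoto complex as its linear part \cite{CO,PS}. One would therefore like a rule which rebuilds local system cohomology from the integral Aomoto complex.

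Yoshinaga \cite{Yq} proposed such a rule: choose a suitable basis, and replace each matrix entry $N$ by the $q$-integer
\[
[N]_q=\frac{q^{N/2}-q^{-N/2}}{q^{1/2}-q^{-1/2}}.
\]
We need some notation to recall his result.

\begin{notation}\label{not.basis}
A \emph{basis} will mean a $\Z$-basis $\eta_1,\dots,\eta_n$ of $A^1$ together with a $\Z$-basis $\theta_1,\dots,\theta_b$ of $A^2$. Put $H=H_1(M,\Z)=\Hom(A^1,\Z)$, and regard $H_2=H_2(M,\Z)$ as the group of alternating forms on $A^1$ which factor through $A^2$. Let $s_j\in H$ and $c_i\in H_2$ be the dual bases, and let $t_{ij}=c_i(\,\cdot\,,\eta_j)\in H$. Then
\[
\omega=\sum_j s_j(\omega)\eta_j,\qquad \omega\wedge\eta_j=\sum_i t_{ij}(\omega)\theta_i .
\]
So the first two differentials of the Aomoto complex have matrices $S(\omega)=(s_j(\omega))$ and $T(\omega)=(t_{ij}(\omega))$. For $q_0\in\C^\times$, let $\mathcal{L}_{\omega,q_0}$ be the local system with monodromy $\lambda\mapsto q_0^{\lambda(\omega)}$, $\lambda\in H$.
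\end{notation}

\begin{definition}[{\cite[\S4.1]{Yq}}]\label{def.yoshinaga}
A basis is \emph{canonically $q$-deformable} if $[T(\omega)]_q[S(\omega)]_q=0$ for all $\omega\in A^1$, where $[\,\cdot\,]_q$ is applied to each entry. It is moreover \emph{universal} if
\[
\ker [T(\omega)]_{q_0}\big/\operatorname{im}[S(\omega)]_{q_0}\cong H^1(M,\mathcal{L}_{\omega,q_0})
\]
for all $\omega\in A^1$ and all $q_0\in\C^\times\setminus\{1\}$.
\end{definition}

The main theorem of \cite{Yq}, which builds on \cite{YL,YC}, says that every complexified real line arrangement has a universal canonically $q$-deformable basis. The basis is constructed from chambers. In \cite[\S5.4]{Yq} Yoshinaga asks
\begin{enumerate}
\item whether these bases can be characterized combinatorially for complexified real line arrangements, and
\item whether they exist for complex hyperplane arrangements of higher dimension.
\end{enumerate}
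Definition \ref{def.yoshinaga} involves only degrees $\leq2$. A basis of all of $A^\bullet$ with the analogous properties in every degree would satisfy it in particular. Our first result therefore answers the second question negatively.

\begin{theorem}[{Theorem \ref{thm.reflection}}. Reflection arrangements]\label{intro.reflection}
Let $G$ be an irreducible finite complex reflection group of rank at least three, other than the Shephard--Todd group $G_{24}$. Let $\A$ be its reflection arrangement, or a decone of it. Then $\A$ has a universal canonically $q$-deformable basis in degrees $\leq 2$ if and only if $G$ is a real reflection group.

In particular, for all $m\geq 3$ and $\ell\geq 3$, there is no such basis for the arrangement
\[
\prod_{1\leq i<j\leq \ell}(x_i^m-x_j^m)=0\quad\text{in }\C^\ell .
\]
Taking a decone for $m=\ell=3$ gives eight lines in $\C^2$ with no such basis.
\end{theorem}

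The reason is that the chambers in Yoshinaga's construction cannot be avoided: a substitute for them can be recovered from any universal basis. Let $E$ be the projective closure of $\A$, including the hyperplane at infinity. Then $V=A^1\otimes\F_2$ is the space of vectors in $\F_2^E$ with coordinate sum zero. We view its elements as linear functions on $W=\F_2^E/\F_2\one=H/2H$.

\begin{definition}\label{def.sign}
A \emph{sign system} for $\A$ is a subset $\Sigma\subseteq W$ with the following two properties.
\begin{itemize}
\item[(S1)] $\Sigma$ spans $W$ as an affine space.
\item[(S2)] For finitely many $u_\alpha,v_\alpha\in V$, the function $\sum_\alpha u_\alpha v_\alpha$ agrees on $\Sigma$ with an affine function if and only if $\sum_\alpha u_\alpha\wedge v_\alpha=0$ in $A^2\otimes\F_2$.
\end{itemize}
\end{definition}

The model is the set of sign vectors of the chambers of a real arrangement, for which (S2) comes from the theorem of Varchenko and Gelfand \cite{VG}.

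\begin{theorem}[{Theorem \ref{thm.sign}}. The obstruction]\label{intro.sign}
If $\A$ has a universal canonically $q$-deformable basis, then $\A$ has a sign system.
\end{theorem}

\begin{theorem}[{Propositions \ref{prop.monomial}, \ref{prop.full} and \ref{prop.hessian}}]\label{intro.excluded}
The arrangement $\A$ has no sign system if $E$ contains a subarrangement $E_0$ of one of the following kinds, where $m\geq3$.
\begin{enumerate}
\item $E_0$ has the matroid of $(x^m-y^m)(x^m-z^m)(y^m-z^m)=0$, and no member of $E\setminus E_0$ contains the intersection of two members of $E_0$.
\item $E_0$ has the matroid of $x(x^m-y^m)(x^m-z^m)(y^m-z^m)=0$.
\item $E_0$ has the matroid of the Hessian arrangement of twelve lines.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item For real arrangements of any dimension, Yoshinaga obtains a universal deformation of a weaker kind, whose entries are integer multiples of $q$-integers \cite[\S4.2]{Yq}. Theorem \ref{thm.sign} excludes these as well for the arrangements above. It even allows the second differential to have arbitrary integer combinations of terms $[\lambda(\omega)]_q$, $\lambda\in H$, as entries.
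\item As in \cite{Yq}, one basis has to serve for all $\omega$. For a single $\omega$, the equation $[T(\omega)]_q[S(\omega)]_q=0$ holds as soon as $\omega$ is a multiple of $\eta_1$.
\item For real arrangements, Proudfoot \cite{Pr} explained the link between sign vectors and $A^\bullet\otimes\F_2$ through equivariant cohomology for complex conjugation. Here no involution of $M$ is available, and the symmetry $q\mapsto q^{-1}$ of the $q$-integers takes its place.
\item A sign system need not be the set of topes of an oriented matroid. For lines in general position, all of $W$ is a sign system. So Theorem \ref{intro.excluded} does not follow formally from non-orientability. Its proof does adapt two devices familiar from oriented matroids \cite{BLSWZ}: elimination between signed circuits, and the monotonicity of perspectivities.
\end{itemize}
\end{remark}

Let us describe how Theorem \ref{intro.sign} is proved. As $\omega$ varies, the deformed complexes assemble into one complex on the torus of square roots of characters of $H$. This torus has $2^n$ points above the trivial character. The linear part of the complex at each of them is a copy of the Aomoto complex with some signs changed. Universality says that all these copies drop rank along the subspaces attached to the pencils of $\A$. Since the copies agree modulo $2$, a rigidity argument over $\Z_{(2)}$ shows that they define the same subgroup $H_2$ of alternating forms. Fourier analysis on the $2^n$ points then splits each $c_i$ into homology classes indexed by $W$. Modulo $2$, the class with index $P$ is a multiple of the defect of linear interpolation at $P$, and this gives (S2).

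Our last result concerns the first question. Call an alternating form a \emph{block} if it is equal to
\[
\sum_{1\leq a<a'\leq r}\varepsilon_a\varepsilon_{a'}\,s_{j_a}\wedge s_{j_{a'}}
\]
for distinct indices $j_1,\dots,j_r$, $r\geq 2$, and signs $\varepsilon_a=\pm1$. Its \emph{support} is $\{j_1,\dots,j_r\}$.

\begin{theorem}[{Theorem \ref{thm.blocks}}]\label{intro.blocks}
A basis is canonically $q$-deformable if and only if each $c_i$ is a sum of blocks with pairwise disjoint supports. If the basis is universal, then each of these blocks belongs to $H_2$.
\end{theorem}

\begin{remark}
Theorem \ref{intro.blocks} characterizes deformability, but gives only a necessary condition for universality. So it answers the first question only in part. We also leave open the case of $G_{24}$, and the existence of canonical deformations in degrees $\geq3$ for complexified real arrangements.
\end{remark}

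\subsection*{Outline}
Section 2 collects the facts about $A^2$ and about pencils that we use. In Section 3 we study deformations on the torus and prove Theorems \ref{intro.sign} and \ref{intro.blocks}. Section 4 describes a sign system near pencils and complete quadrilaterals. In Section 5 we deduce Theorems \ref{intro.excluded} and \ref{intro.reflection}.

\subsection*{Notations and conventions}
\begin{itemize}
\item For $u,v\in V$, we write $uv$ for the product of functions and $u\wedge v$ for the exterior or cup product.
\item For $s,s'\in H$, the form $s\otimes s'$ is $(u,v)\mapsto s(u)s'(v)$, and $s\wedge s'=s\otimes s'-s'\otimes s$.
\item The vector $\one$ has all coordinates equal to $1$, and $\one_B$ is the indicator function of a set $B$. We often identify an element of $W$ with a representative $\sigma\in\F_2^E$.
\end{itemize}

\section{Recollections on the Orlik--Solomon algebra}

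Taking residues identifies $A^1$ with the group of vectors in $\Z^E$ with coordinate sum zero. A \emph{pencil} is a subset $X\subseteq E$ with $|X|\geq2$ which consists of all members containing some codimension two subspace of $\PP^\ell$. Any two members of $E$ lie in exactly one pencil. Let $L_X\subseteq A^1$ be the group of vectors supported on $X$. It is a direct summand of rank $|X|-1$.

Restriction gives an isomorphism $\Lambda^2\Z^E=\bigoplus_X\Lambda^2\Z^X$, where $X$ runs over all pencils. In degree two, the Orlik--Solomon presentation reads as follows.

\begin{proposition}[{\cite{OS}, \cite[Chapters 3 and 5]{OT}}]\label{prop.OS}
The group $A^2$ is free, and the cup product $\Lambda^2A^1\to A^2$ is surjective with kernel $\bigoplus_X\Lambda^2L_X$. The same description holds after tensoring with a field.
\end{proposition}

The next two lemmas describe the well-known local components of the resonance and characteristic varieties, cf.\ \cite{Fa}.

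\begin{lemma}\label{lem.ann}
Let $K$ be a field and $u,v\in A^1\otimes K$.
\begin{enumerate}
\item We have $u\wedge v=0$ in $A^2\otimes K$ if and only if, for every pencil $X$, the restrictions $u|_X$ and $v|_X$ are linearly dependent or both have coordinate sum zero.
\item If $0\neq u\in L_X\otimes K$, then $u\wedge v=0$ in $A^2\otimes K$ if and only if $v\in L_X\otimes K$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero product $u|_X\wedge v|_X$ lies in $\Lambda^2(L_X\otimes K)$ exactly when both factors lie in $L_X\otimes K$. This gives (1) and one direction of (2).

For the other direction, choose $i\in X$ with $u_i\neq0$ and let $h\notin X$. The pencil $Y$ through $i$ and $h$ meets $X$ only in $i$. So $u|_Y$ has a single nonzero coordinate, and $v|_Y$ is a multiple of $u|_Y$ by (1). Hence $v_h=0$.
\end{proof}

Let $\TT=\Hom(H,\C^\times)=A^1\otimes\C^\times$, and let $\TT_X=L_X\otimes\C^\times\subseteq\TT$. For $\rho\in\TT$ we write $\mathcal{L}_\rho$ for the corresponding local system.

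\begin{lemma}\label{lem.local}
For a pencil $X$ and $1\neq\rho\in\TT_X$, we have $\dim H^1(M,\mathcal{L}_\rho)\geq|X|-2$.
\end{lemma}

\begin{proof}
The complement of the members of $X$ in $\PP^\ell$ is a bundle of affine spaces over a projective line $U$ with $|X|$ punctures. It contains $M$ as a Zariski open subset, so $\pi_1(M)\to\pi_1(U)$ is surjective. The character $\rho$ comes from a nontrivial character of $\pi_1(U)$, whose $H^1$ has dimension $|X|-2$ by the Euler characteristic. Inflation is injective on $H^1$.
\end{proof}

\section{Symmetric deformations of the Aomoto complex}

In this section we fix a basis as in Notation \ref{not.basis}. We first place Definition \ref{def.yoshinaga} in a more general setting, and then construct the sign system.

\subsection{Deformations over the group ring}

Write the monomials of $\Z[H]$ as $z^\lambda$, and put $\langle\lambda\rangle=z^\lambda-z^{-\lambda}$. We regard $\Z[H]$ as a ring of functions on $\TT$.

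\begin{definition}\label{def.symmetric}
A \emph{symmetric deformation} is a $b\times n$ matrix $\mathbf{T}$ whose entries are finite sums
\[
\mathbf{T}_{ij}=\sum_{\lambda}N_{ij\lambda}\langle\lambda\rangle,\qquad N_{ij\lambda}\in\Z,\qquad \sum_\lambda N_{ij\lambda}\lambda=t_{ij},
\]
and which satisfies $\mathbf{T}\mathbf{S}=0$ for the column $\mathbf{S}=(\langle s_j\rangle)$.

For $\omega\in A^1$, replacing each $\langle\lambda\rangle$ by $[\lambda(\omega)]_q$ gives a complex which reduces to $(S(\omega),T(\omega))$ at $q^{1/2}=1$. We call $\mathbf{T}$ \emph{universal} if, for all $\omega$ and all $q_0\neq1$, the middle cohomology of this complex at $q_0$ is isomorphic to $H^1(M,\mathcal{L}_{\omega,q_0})$.
\end{definition}

\begin{example}\label{ex.canonical}
A basis is canonically $q$-deformable if and only if $\mathbf{T}=(\langle t_{ij}\rangle)$ is a symmetric deformation. Indeed, finitely many distinct elements of $H$ take distinct values on a suitable $\omega$. So an element of $\Z[H]$ vanishes if it is killed by all the substitutions $z^\lambda\mapsto q^{\lambda(\omega)/2}$. In this case the two notions of universality coincide.
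\end{example}

\begin{lemma}\label{lem.rank}
Let $\mathbf{T}$ be a universal symmetric deformation, $X$ a pencil, and $\chi\in\TT$ a character with $\chi^2=1$. Then $\operatorname{rank}\mathbf{T}(z)\leq n-|X|+1$ for every $z\in\chi\TT_X$.
\end{lemma}

\begin{proof}
The torsion points $z$ with $z^2\neq1$ are Zariski dense in $\chi\TT_X$, so it suffices to treat them. Write $z(\lambda)=q_0^{\lambda(\omega')}$ with $\omega'\in A^1$ and a root of unity $q_0\neq1$, and take $\omega=2\omega'$. Then
\[
[\lambda(\omega)]_{q_0}=\frac{\langle\lambda\rangle(z)}{q_0^{1/2}-q_0^{-1/2}}
\]
for either choice of square root, and $\mathcal{L}_{\omega,q_0}=\mathcal{L}_{z^2}$. Since $z^2\neq1$, the column $\mathbf{S}(z)$ is nonzero. Universality and Lemma \ref{lem.local} give
\[
\dim\ker\mathbf{T}(z)=1+\dim H^1(M,\mathcal{L}_{z^2})\geq|X|-1. \qedhere
\]
\end{proof}

This lemma is the only consequence of universality that we use.

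\subsection{Linearization at the points of order two}

Let $\mathbf{T}$ be a symmetric deformation. For $P\in W=H/2H$ and $\chi\in\Hom(W,\pm1)$, define integral bilinear forms on $A^1$ by
\begin{equation}\label{eq.pieces}
c_{i,P}=\sum_{\substack{j,\lambda\\ \lambda+s_j\equiv P}}N_{ij\lambda}\,\lambda\otimes s_j,
\qquad
c_i^\chi=\sum_{P\in W}\chi(P)\,c_{i,P}.
\end{equation}
Thus $c_i=\sum_Pc_{i,P}$, and $c_i^\chi\equiv c_i\pmod 2$. For $a\in A^1\otimes\C$ and $\tau\to0$ we have
\[
\langle\lambda\rangle(\chi e^{\tau a})=2\tau\chi(\lambda)\lambda(a)+O(\tau^3).
\]
Consequently
\begin{equation}\label{eq.linear}
\mathbf{T}_{ij}(\chi e^{\tau a})=2\tau\,\chi(s_j)\,c_i^\chi(a,\eta_j)+O(\tau^3).
\end{equation}

\begin{lemma}\label{lem.alternating}
The forms $c_i^\chi$ and $c_{i,P}$ are alternating.
\end{lemma}

\begin{proof}
The coefficient of $\tau^2$ in the $i$-th entry of $(\mathbf{T}\mathbf{S})(\chi e^{\tau a})=0$ is $4c_i^\chi(a,a)$. This proves the claim for $c_i^\chi$. The claim for $c_{i,P}$ follows from
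\begin{equation}\label{eq.fourier}
c_{i,P}=2^{-n}\sum_\chi\chi(P)\,c_i^\chi . \qedhere
\end{equation}
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{prop.pure}
If $\mathbf{T}$ is universal, then $c_{i,P}\in H_2$ for all $i$ and $P$.
\end{proposition}

\begin{proof}
By \eqref{eq.fourier} and Proposition \ref{prop.OS}, it is enough to show that every $c_i^\chi$ vanishes on $L_X\times L_X$ for every pencil $X$. Fix $\chi$ and $X$, and put $d=|X|-1$. If $d=1$, we are done by Lemma \ref{lem.alternating}. Assume $d\geq2$, and consider the matrix
\[
\Phi(a)=\big(c_i^\chi(a,\eta_j)\big)_{i,j}
\]
of integral linear forms in $a\in L_X$. It defines a map $\Phi:\mathcal{O}^n\to\mathcal{O}(1)^b$ on the projective space $\mathbf{P}\cong\PP^{d-1}_{\Z_{(2)}}$ of lines in $L_X\otimes\Z_{(2)}$.

By Lemma \ref{lem.rank} and \eqref{eq.linear}, the rank of $\Phi(a)$ is at most $n-d$ for all $a\in L_X\otimes\C$. So the minors of $\Phi$ of size $n-d+1$ vanish identically.

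Modulo $2$, the matrix $\Phi(a)$ represents $a\wedge\colon A^1\to A^2$. By Lemma \ref{lem.ann}(2), its kernel is $L_X\otimes\overline{\F}_2$ for every nonzero $a\in L_X\otimes\overline{\F}_2$. In particular, the closed subset of $\mathbf{P}$ where $\Phi$ has rank less than $n-d$ misses the special fibre. It is empty, because $\mathbf{P}$ is proper over $\Z_{(2)}$.

It follows that $\mathcal{K}=\ker\Phi$ is a subbundle of $\mathcal{O}^n$ of rank $d$ whose formation commutes with base change. It is constant on the special fibre. Hence $\det\mathcal{K}$ has degree zero on the special fibre, and so also on the generic fibre. The morphism from $\PP^{d-1}_\Q$ to the Grassmannian defined by $\mathcal{K}$ therefore pulls the ample Pl\"ucker bundle back to the trivial bundle, and must be constant.

Thus the $d$-dimensional space $\ker\Phi(a)\subseteq A^1\otimes\Q$ is independent of $0\neq a\in L_X\otimes\Q$. It contains $a$ by Lemma \ref{lem.alternating}, so it equals $L_X\otimes\Q$. This is the required vanishing.
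\end{proof}

\subsection{Construction of the sign system}

For $P=\sum_jP_js_j\in W$, define a bilinear form on $V$ by
\[
\kappa_P(u,v)=u(P)v(P)+\sum_jP_j\,u(s_j)v(s_j).
\]
It is alternating. It measures the difference at $P$ between the function $uv$ and the linear function which agrees with $uv$ at $s_1,\dots,s_n$.

\begin{lemma}\label{lem.mod2}
The reduction of $c_{i,P}$ modulo $2$ is $0$ or $\kappa_P$.
\end{lemma}

\begin{proof}
By \eqref{eq.pieces}, the reduction has the form $\bar c=\sum_jn_j(P+s_j)\otimes s_j$ with $n_j\in\F_2$. It is alternating by Lemma \ref{lem.alternating}, and hence symmetric. From $0=\bar c(\eta_j,\eta_j)=n_j(P_j+1)$ we get $n_j=0$ whenever $P_j=0$. For $j\neq k$ we have $\bar c(\eta_k,\eta_j)=n_jP_k$, so symmetry gives $n_j=n_k$ whenever $P_j=P_k=1$. Therefore $n_j=\epsilon P_j$ for a single $\epsilon\in\F_2$, which means $\bar c=\epsilon\kappa_P$.
\end{proof}

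\begin{theorem}\label{thm.sign}
If some basis admits a universal symmetric deformation, then $\A$ has a sign system.
\end{theorem}

\begin{proof}
Identify $H_2\otimes\F_2$ with the dual of $A^2\otimes\F_2$, and set
\[
\Sigma=\{P\in W:\ \kappa_P\in H_2\otimes\F_2\}.
\]
The form $\kappa_P$ is zero for $P=0,s_1,\dots,s_n$. These points lie in $\Sigma$, which gives (S1). By Proposition \ref{prop.pure} and Lemma \ref{lem.mod2}, each $c_i=\sum_Pc_{i,P}$ is congruent modulo $2$ to a sum of forms $\kappa_P$ with $P\in\Sigma$. So these forms span $H_2\otimes\F_2$.

Now let $g=\sum_\alpha u_\alpha v_\alpha$, and let $\xi=\sum_\alpha u_\alpha\wedge v_\alpha\in A^2\otimes\F_2$. The only affine function which agrees with $g$ at $0,s_1,\dots,s_n$ is $g_1(P)=\sum_jP_jg(s_j)$. For $P\in\Sigma$ we have $g(P)+g_1(P)=\kappa_P(\xi)$. Hence $g$ is affine on $\Sigma$ if and only if $\kappa_P(\xi)=0$ for all $P\in\Sigma$, that is, if and only if $\xi=0$.
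\end{proof}

By Example \ref{ex.canonical}, this contains Theorem \ref{intro.sign}.

\subsection{Canonically deformable bases}

\begin{theorem}\label{thm.blocks}
A basis is canonically $q$-deformable if and only if each $c_i$ is a sum of blocks with pairwise disjoint supports. If the basis is universal, then each of these blocks belongs to $H_2$.
\end{theorem}

\begin{proof}
Fix $i$, and write $c=c_i$ and $t_j=t_{ij}$. Put $\{\nu\}=z^\nu+z^{-\nu}$. These elements, for $\nu\in H/\pm1$, are linearly independent, and $\langle\lambda\rangle\langle\mu\rangle=\{\lambda+\mu\}-\{\lambda-\mu\}$. By Example \ref{ex.canonical}, we must decide when
\begin{equation}\label{eq.row}
\sum_j\big(\{t_j+s_j\}-\{t_j-s_j\}\big)=0 .
\end{equation}

For a block $c'$ given by $j_1,\dots,j_r$ and $\varepsilon_1,\dots,\varepsilon_r$, set
\begin{equation}\label{eq.path}
x_a=\varepsilon_as_{j_a},\qquad \nu_a=x_1+\dots+x_a-x_{a+1}-\dots-x_r\quad(0\leq a\leq r).
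\end{equation}
Then $c'(\,\cdot\,,\eta_{j_a})=\varepsilon_a(\nu_{a-1}+\nu_a)/2$, and $c'(\,\cdot\,,\eta_j)=0$ for $j$ outside the support. If $c$ is a sum of blocks with disjoint supports, each block contributes $\sum_a(\{\nu_a\}-\{\nu_{a-1}\})$ to \eqref{eq.row}. This is zero, since $\nu_r=-\nu_0$.

Conversely, assume \eqref{eq.row}. Form a directed graph on $H/\pm1$ with one edge from $t_j-s_j$ to $t_j+s_j$ for each $j$ with $t_j\neq0$. It has no loops, and \eqref{eq.row} says that in-degree equals out-degree at each vertex. So its edges can be partitioned into closed directed walks.

Let $j_1,\dots,j_r$ be one of these walks. Lift it to points $\nu_0,\dots,\nu_r\in H$, so that for suitable signs
\[
\nu_{a-1}=\varepsilon_a(t_{j_a}-s_{j_a}),\qquad \nu_a=\varepsilon_a(t_{j_a}+s_{j_a}).
\]
We have $\nu_r=\pm\nu_0$, and $\nu_r-\nu_0=2\sum_a\varepsilon_as_{j_a}\neq0$. Hence $\nu_r=-\nu_0$, and the $\nu_a$ are given by \eqref{eq.path}. So $t_{j_a}=c'(\,\cdot\,,\eta_{j_a})$ for the corresponding block $c'$, and $c$ is the sum of the blocks attached to all the walks.

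Finally, for $j$ in the support $J$ of a block we have $t_j+s_j\equiv\sum_{k\in J}s_k\pmod 2$. These classes are distinct for distinct blocks of $c$. So the blocks are exactly the nonzero forms $c_{i,P}$, and Proposition \ref{prop.pure} gives the last assertion.
\end{proof}

\begin{example}[Deformable does not imply universal]
Take two parallel real lines and two further real lines in general position. There is one pencil $X$ of size three. Choose $\eta_1,\dots,\eta_4$ so that $L_X$ is spanned by $\eta_1+\eta_3$ and $\eta_2+\eta_4$. With $s_{jk}=s_j\wedge s_k$, the forms
\[
s_{13},\qquad s_{24},\qquad s_{12}-s_{34},\qquad s_{14}-s_{32},\qquad s_{41}+s_{42}+s_{12}
\]
are a basis of $H_2$. By Theorem \ref{thm.blocks}, the dual basis is canonically $q$-deformable. It is not universal, because the block $s_{12}$ does not lie in $H_2$.
\end{example}

\section{Local structure of sign systems}

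In this section $\Sigma$ is a sign system for $\A$, and all coefficients are in $\F_2$. In particular $L_X$ now means $L_X\otimes\F_2$. For a nonempty subset $B\subseteq E$, let $\Sigma_B$ be the image of $\Sigma$ in $\F_2^B/\F_2\one$. By (S1) it spans this space affinely. Note also that every translate of $\Sigma$ is again a sign system.

\subsection{Pencils}

\begin{lemma}\label{lem.product}
Let $u,v\in V$ with $u\wedge v=0$ in $A^2\otimes\F_2$. There are unique $w\in V$ and $\epsilon\in\F_2$ with $uv=w+\epsilon$ on $\Sigma$. Moreover $u\wedge w=v\wedge w=0$ in $A^2\otimes\F_2$.
\end{lemma}

\begin{proof}
Existence follows from (S2) and uniqueness from (S1). As $u^2=u$, on $\Sigma$ we have $uw=uv+\epsilon u=w+\epsilon+\epsilon u$. This is affine, so $u\wedge w=0$ by (S2). The same argument applies to $v$.
\end{proof}

\begin{proposition}\label{prop.pencils}
Let $X$ and $Y$ be distinct pencils.
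\begin{enumerate}
\item We have $|\Sigma_X|=|X|$.
\item The map $\Sigma\to\Sigma_X\times\Sigma_Y$ is surjective.
\item If $X\cap Y=\emptyset$, then $|\Sigma_{X\cup Y}|\geq|X||Y|+|X|+|Y|-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas \ref{lem.product} and \ref{lem.ann}(2), the affine functions $\F_2\oplus L_X$ form an algebra of functions on $\Sigma_X$. It separates points, so it is the algebra of all functions. Its dimension is $|X|$ by (S1). This proves (1).

For the other parts, let $i\in X\setminus Y$ and $j\in Y\setminus X$. The pencil $Z$ through $i$ and $j$ meets $X\cup Y$ only in $\{i,j\}$, and the exterior product of the two corresponding unit vectors is not in $\Lambda^2L_Z$. By Proposition \ref{prop.OS}, an element of the kernel of the cup product which is supported on $X\cup Y$ therefore has coefficient zero at every such pair $(i,j)$.

An element of $L_X\otimes L_Y$ is an $X\times Y$ matrix with vanishing row and column sums. Since $|X\cap Y|\leq1$, it is determined by its entries at these pairs. Hence $L_X\otimes L_Y\to A^2\otimes\F_2$ is injective. Also $L_X\cap L_Y=0$. By (S1) and (S2), multiplication embeds $(\F_2\oplus L_X)\otimes(\F_2\oplus L_Y)$ into the functions on $\Sigma$. The source is the space of all functions on $\Sigma_X\times\Sigma_Y$, so (2) follows.

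For (3), let $V'\subseteq V$ consist of the vectors supported on $X\cup Y$. It has dimension $|X|+|Y|-1$. By the above, the kernel of $\Lambda^2V'\to A^2\otimes\F_2$ is $\Lambda^2L_X\oplus\Lambda^2L_Y$. So the image has dimension
\[
\binom{|X|+|Y|-1}{2}-\binom{|X|-1}{2}-\binom{|Y|-1}{2}=|X||Y|-1 .
\]
By (S1) and (S2), the polynomials of degree $\leq2$ in elements of $V'$ give a space of functions on $\Sigma_{X\cup Y}$ of dimension $1+(|X|+|Y|-1)+(|X||Y|-1)$.
\end{proof}

\begin{definition}
Three distinct members $i,j,k$ of a pencil form an \emph{oriented triple} if $\Sigma_{\{i,j,k\}}$ is not all of $\F_2^3/\F_2\one$. By (S1), exactly one of the four classes is then missing. If $(\mu_i,\mu_j,\mu_k)$ represents the missing class, we put $\beta(ij|k)=\mu_i+\mu_j$.
\end{definition}

A pencil of size three is an oriented triple by Proposition \ref{prop.pencils}(1). For any oriented triple,
\begin{equation}\label{eq.cocycle}
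\beta(ij|k)+\beta(jk|i)+\beta(ik|j)=0 .
\end{equation}
The indicator function of the missing class is $(1+\sigma_i+\sigma_j+\mu_i+\mu_j)(1+\sigma_i+\sigma_k+\mu_i+\mu_k)$, and it vanishes on $\Sigma$. Expanding it, we find that
\begin{equation}\label{eq.triple}
\begin{split}
&\sigma_i\sigma_j+\sigma_i\sigma_k+\sigma_j\sigma_k\\
&\qquad+(1+\beta(jk|i))\sigma_i+(1+\beta(ik|j))\sigma_j+(1+\beta(ij|k))\sigma_k
\end{split}
\end{equation}
is constant on $\Sigma$.

Among four concurrent real lines, there is exactly one way to form two pairs which separate each other. The same holds here.

\begin{lemma}\label{lem.four}
Suppose that all triples among four members $a,b,c,d$ of a pencil are oriented. Then
\[
\gamma(ab|cd)=\beta(ab|c)+\beta(ab|d)
\]
depends only on the partition $\{\{a,b\},\{c,d\}\}$, and it equals $1$ for exactly one of the three partitions into pairs.
\end{lemma}

\begin{proof}
Add the four functions \eqref{eq.triple}. The quadratic terms cancel, and what remains is an element of $V$ which is constant on $\Sigma$. It is zero by (S1). The coefficient of $\sigma_a$ gives
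\begin{equation}\label{eq.star}
\beta(bc|a)+\beta(bd|a)+\beta(cd|a)=1 ,
\end{equation}
and the other coefficients give the analogous identities. By \eqref{eq.cocycle} and \eqref{eq.star},
\[
\gamma(ab|cd)=\beta(bc|a)+\beta(bd|a)+\beta(ac|b)+\beta(ad|b)=\beta(cd|a)+\beta(cd|b)=\gamma(cd|ab).
\]
By \eqref{eq.cocycle} again, the sum $\gamma(ab|cd)+\gamma(ac|bd)+\gamma(ad|bc)$ is the left side of \eqref{eq.star}. So either one or all three of the partitions have $\gamma=1$.

Translating $\Sigma$ does not change $\gamma$, so we may assume $0\in\Sigma$. Each missing class is then nonconstant, and exactly one of the three numbers $\beta$ attached to each triple is zero. Thus exactly four of the twelve numbers $\beta$ vanish. If all three partitions had $\gamma=1$, exactly six of them would vanish.
\end{proof}

\subsection{Complete quadrilaterals}

A \emph{quadrilateral} is a set of six members of $E$, labelled by the unordered pairs $12,13,14,23,24,34$, such that the triples $T_a=\{ab:b\neq a\}$ lie in four distinct pencils $X_1,\dots,X_4$. Then $X_a\cap X_b=\{ab\}$, and $X_a$ meets the quadrilateral in $T_a$. Any other pencil meets the quadrilateral in at most one member, or in one of the \emph{opposite pairs} $\{12,34\}$, $\{13,24\}$, $\{14,23\}$.

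The next result is a sign version of Ceva's theorem. The pencils $X_a$ may contain further members of $E$.

\begin{proposition}\label{prop.ceva}
In a quadrilateral, all four triples $T_a$ are oriented, and
\[
\beta(12,13\,|\,14)+\beta(12,23\,|\,24)+\beta(13,23\,|\,34)=1 .
\]
\end{proposition}

\begin{proof}
Consider the following elements of $V$:
\[
f=\sigma_{12}+\sigma_{34},\qquad u=f+\sigma_{13}+\sigma_{24},\qquad v=f+\sigma_{14}+\sigma_{23}.
\]
By Lemma \ref{lem.ann}(1), $u\wedge v=0$ in $A^2\otimes\F_2$. Let $w$ be given by Lemma \ref{lem.product}.

We first show that $w$ is supported on the quadrilateral. Let $h$ be a member outside it. The pencils through $h$ partition the six members. Suppose that no part is a singleton. Any two triples $T_a$ meet, so the parts must be the three opposite pairs. Together with $h$ we would then have a Fano configuration, which does not exist over $\C$. So some pencil through $h$ contains exactly one of the six members. On this pencil, $u$ or $v$ has a single nonzero coordinate. Lemma \ref{lem.ann}(1) now gives $w_h=0$.

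Let $u_a,v_a\in L_{X_a}$ be the parts of $u,v$ supported on $T_a$. Let $Q_a$ be the sum of the three products of two distinct coordinates in $T_a$. Direct expansion gives identities of functions
\begin{equation}\label{eq.net}
uv=f+\sum_aQ_a=f+\sum_au_av_a .
\end{equation}
By Lemmas \ref{lem.product} and \ref{lem.ann}(2), the function $u_av_a$ differs on $\Sigma$ by a constant from some $w_a\in L_{X_a}$. Thus $w=f+\sum_aw_a$. A member outside the quadrilateral lies in at most one $X_a$, so each $w_a$ is supported on $T_a$. Hence $u_av_a$ is affine on $\Sigma_{T_a}$. It is not affine on the whole plane $\F_2^{T_a}/\F_2\one$, on which $u_a,v_a$ are coordinates. So $T_a$ is oriented.

Now substitute \eqref{eq.triple} for each $Q_a$ in \eqref{eq.net}. For $\{a,b,c,d\}=\{1,2,3,4\}$ we obtain
\[
w_{ab}=f_{ab}+\beta(ac,ad\,|\,ab)+\beta(bc,bd\,|\,ab).
\]
The restriction $u|_{X_4}$ is nonzero with coordinate sum zero, and $u\wedge w=0$. By Lemma \ref{lem.ann}(1), $w_{14}+w_{24}+w_{34}=0$. In this sum $f$ contributes $1$, and the three terms belonging to $T_4$ cancel by \eqref{eq.cocycle}. The remaining three terms are those in the statement.
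\end{proof}

\section{Arrangements without sign systems}

\subsection{Monomial case}

Fix $m\geq3$. We name the members of the monomial arrangement, and the corresponding members of $E$, as follows:
\[
X=\{x=\zeta y\}_{\zeta^m=1},\qquad Y=\{x=\zeta z\}_{\zeta^m=1},\qquad Z=\{y=\zeta z\}_{\zeta^m=1}.
\]
Each $k\in Z$ defines a bijection $\pi_k:X\to Y$ such that $i,\pi_k(i),k$ lie in a pencil. For fixed $j\in Y$, the map $k\mapsto\pi_k^{-1}(j)$ is a bijection from $Z$ to $X$.

\begin{lemma}\label{lem.eliminate}
Let $\Sigma$ be a sign system for which all triples $\{i,\pi_k(i),k\}$ are oriented. For each $k\in Z$ there are $a^k\in\F_2^X$ and $b^k\in\F_2^Y$ with the following property. For $\sigma\in\Sigma$, put
\[
\xi=\sigma|_X+a^k,\qquad \psi=(\sigma|_Y+b^k)\circ\pi_k .
\]
Then $\xi$ is constant on the set $\{i\in X:\xi_i=\psi_i\}$.
\end{lemma}

\begin{proof}
Represent the missing class of $(i,\pi_k(i),k)$ by $(a^k_i,b^k_{\pi_k(i)},0)$. Then $\xi_i,\psi_i,\sigma_k$ are never all equal. So $\xi_i=\psi_i$ forces $\xi_i=\sigma_k+1$.
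\end{proof}

\begin{proposition}\label{prop.monomial}
In case (1) of Theorem \ref{intro.excluded}, there is no sign system.
\end{proposition}

\begin{proof}
Suppose that $\Sigma$ is one. By hypothesis, $X$, $Y$ and all triples $\{i,\pi_k(i),k\}$ are pencils of $E$. In particular $|\Sigma_X|=|\Sigma_Y|=m$, and Lemma \ref{lem.eliminate} applies.

We first normalize $a^k$ and $b^k$. Each element of $\Sigma_X\times\Sigma_Y$ has two lifts to $\F_2^{X\cup Y}/\F_2\one$. Call it \emph{double} if both lifts lie in $\Sigma_{X\cup Y}$. By Proposition \ref{prop.pencils}(3), there are at least $2m-1$ double elements.

Fix $k$ and a double element. The conclusion of Lemma \ref{lem.eliminate} holds for both $(\xi,\psi)$ and $(\xi,\psi+\one)$. Hence there are no $i,i'$ with $\xi_i\neq\xi_{i'}$ and $\psi_i\neq\psi_{i'}$. Two nonconstant functions on a set always separate a common pair of points, so $\xi$ or $\psi$ is constant. Thus the double elements lie in the set
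\[
\{(\alpha,\alpha')\in\Sigma_X\times\Sigma_Y:\ \alpha\equiv a^k\ \text{ or }\ \alpha'\equiv b^k \pmod{\one}\}.
\]
By counting, this set is the union of a full row and a full column of the $m\times m$ array $\Sigma_X\times\Sigma_Y$, and it is exactly the set of double elements. The classes of $a^k$ and $b^k$ therefore lie in $\Sigma_X$ and $\Sigma_Y$, and do not depend on $k$.

After translating $\Sigma$, we may assume that both classes are zero. So $a^k$ and $b^k$ are constant vectors. Let $g(k)\in\F_2$ be the sum of their two values.

Represent each nonzero element of $\Sigma_X$ and of $\Sigma_Y$ by the indicator function of a nonempty set of size at most $m/2$. The roles of $X$ and $Y$ are symmetric, so we may assume that the smallest of all these sets is a subset $B\subseteq Y$. Fix $j\in B$, and put $B_k=\pi_k^{-1}(B)$.

Let $C\subseteq X$ represent any nonzero element of $\Sigma_X$, so that $|B|\leq|C|\leq m/2$. By Proposition \ref{prop.pencils}(2), there is $\sigma\in\Sigma$ with $\sigma|_X=\one_C$ and $\sigma|_Y=\one_B+\epsilon\one$ for some $\epsilon\in\F_2$. Lemma \ref{lem.eliminate} says that $\one_C$ is constant on the set where $\one_C=\one_{B_k}+\epsilon+g(k)$. There are two cases.
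\begin{itemize}
\item If $\epsilon+g(k)=0$, then $C\cap B_k=\emptyset$ or $C\cup B_k=X$. Since $|B|+|C|\leq m$, either alternative gives $C\cap B_k=\emptyset$.
\item If $\epsilon+g(k)=1$, then $C\subseteq B_k$ or $B_k\subseteq C$. Since $|B|\leq|C|$, either alternative gives $B_k\subseteq C$.
\end{itemize}
In both cases,
\[
\one_C(\pi_k^{-1}(j))=\epsilon+g(k).
\]
As $k$ runs through $Z$, the member $\pi_k^{-1}(j)$ runs through $X$. So the class of $\one_C$ modulo $\one$ is determined by $g$ and $j$. Hence $\Sigma_X$ has only one nonzero element, which contradicts $|\Sigma_X|=m\geq3$.
\end{proof}

\begin{proposition}\label{prop.full}
In case (2) of Theorem \ref{intro.excluded}, there is no sign system.
\end{proposition}

\begin{proof}
Suppose that $\Sigma$ is one, and let $h$ be the member corresponding to $x=0$. The sets $X\cup\{h\}$ and $Y\cup\{h\}$ lie in two distinct pencils. For $k\in Z$ and distinct $i,i'\in X$, the members $h,k,i,i',\pi_k(i),\pi_k(i')$ form a quadrilateral. By Proposition \ref{prop.ceva}, the hypothesis of Lemma \ref{lem.eliminate} holds.

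Represent the elements of $\Sigma$ by vectors with $\sigma_h=0$. By Proposition \ref{prop.pencils}(2), the set of pairs $(\sigma|_X,\sigma|_Y)$ is a product $\mathcal{X}\times\mathcal{Y}$. By (S1), its factors span $\F_2^X$ and $\F_2^Y$ affinely.

Fix $k$. The vectors $\xi\in\mathcal{X}+a^k$ and $\psi\in(\mathcal{Y}+b^k)\circ\pi_k$ vary independently. Let $i\neq i'$. By Lemma \ref{lem.eliminate}, each of the patterns $(0,1)$ and $(1,0)$ is omitted by all pairs $(\xi_i,\xi_{i'})$ or by all pairs $(\psi_i,\psi_{i'})$. Neither family can omit two patterns, since each spans $\F_2^2$ affinely. So after possibly exchanging $i$ and $i'$, and ordering $\F_2$ by $0<1$, we have
\[
\xi_i\leq\xi_{i'}\ \text{ for all }\xi,\qquad \psi_i\geq\psi_{i'}\ \text{ for all }\psi .
\]
This defines a total order on $X$ for which every $\xi$ is nondecreasing and every $\psi$ is nonincreasing.

There are exactly $m+1$ nondecreasing functions $X\to\{0,1\}$, and an affinely spanning subset of $\F_2^X$ has at least $m+1$ elements. So all of them occur as $\xi$. Join two elements of $\mathcal{X}$ by an edge labelled $i$ if they differ only in the coordinate $i$. The resulting graph is a path whose labels list $X$ in the order just constructed. Since the graph does not depend on $k$, neither does the order, up to reversal. The same reasoning applies to $\mathcal{Y}$.

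Thus there are fixed total orders on $X$ and $Y$ for which every $\pi_k$ is increasing or decreasing. There are only two such bijections, whereas the $m\geq3$ maps $\pi_k$ are distinct. This is a contradiction.
\end{proof}

\subsection{Hessian case}

The Hessian arrangement consists of the twelve lines through the nine flexes of a smooth plane cubic. Its incidences are those of the twelve lines and nine points of the affine plane $\F_3^2$.

\begin{proposition}\label{prop.hessian}
In case (3) of Theorem \ref{intro.excluded}, there is no sign system.
\end{proposition}

\begin{proof}
Suppose that $\Sigma$ is one. Name the four lines through a point $p\in\F_3^2$ by their directions, and write $\beta_p$ and $\gamma_p$ for the invariants of Section 4 at $p$.

Let $a\neq b$ be directions, spanned by vectors $e_1$ and $e_2$. Let $c$ and $d$ be the directions of $e_1-e_2$ and $e_1+e_2$. For any point $o$, the six lines joining the four points $o\pm e_1$, $o\pm e_2$ form a quadrilateral. At $o+e_1$ they have directions $a,c,d$. Every triple of lines through every point arises in this way, so all these triples are oriented by Proposition \ref{prop.ceva}. By Lemma \ref{lem.four}, each point $p$ has a \emph{type}, namely the unique partition of the four directions into two pairs for which $\gamma_p=1$.

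Number the points $o+e_1,\ o-e_1,\ o+e_2,\ o-e_2$ as $1,2,3,4$. Proposition \ref{prop.ceva} gives
\[
\beta_{o+e_1}(ac|d)+\beta_{o-e_1}(ad|c)+\beta_{o+e_2}(cd|b)=1 .
\]
Sum this over the three points $o$ of a line $D$ of direction $a$, and use \eqref{eq.cocycle}. We get $F(D)+F'(D+e_2)=1$, where
\[
F(D)=\sum_{p\in D}\beta_p(cd|a),\qquad F'(D)=\sum_{p\in D}\beta_p(cd|b).
\]
Replacing $e_2$ by $-e_2$ only exchanges $c$ and $d$. Hence $F(D)+F'(D')=1$ for any two distinct lines $D,D'$ of direction $a$. There are three such lines, so $F'$ is constant and the equation also holds for $D'=D$. This says that
\[
\sum_{p\in D}\gamma_p(cd|ab)=1 .
\]

The direction $b\neq a$ was arbitrary. So each of the three types occurs an odd number of times on $D$, and the three points of $D$ have distinct types. Any two points of $\F_3^2$ lie on a line. The nine points therefore have nine distinct types, which is impossible.
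\end{proof}

This completes the proof of Theorem \ref{intro.excluded}.

\subsection{Applications to reflection arrangements}

By the classification of Shephard and Todd \cite{ST}, the irreducible reflection groups of rank at least three which are not real are the groups $G(m,p,\ell)$ with $m,\ell\geq3$, together with
\[
G_{24},\ G_{25},\ G_{26},\ G_{27},\ G_{29},\ G_{31},\ G_{32},\ G_{33},\ G_{34}.
\]
We use the following standard facts, for which see \cite{ST} and \cite[Chapter 6 and Appendix C]{OT}.
\begin{itemize}
\item The mirrors of a parabolic subgroup are exactly the mirrors which contain its fixed space.
\item The arrangement of $G_{25}$ is the Hessian arrangement. It is contained in that of $G_{26}$, and $G_{25}$ is a parabolic subgroup of $G_{32}$.
\item The group $G_{29}$ has a parabolic subgroup $G(4,4,3)$, and $G_{31}$ has a parabolic subgroup $G(4,2,3)$. Both $G_{33}$ and $G_{34}$ have a parabolic subgroup $G(3,3,3)$.
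\item The quotient of $G_{27}$ by its centre is the alternating group $\mathfrak{A}_6$, and its $45$ reflections map bijectively to the involutions. Its parabolic subgroups of rank two are dihedral of order $6$, $8$ or $10$.
\end{itemize}

\begin{theorem}\label{thm.reflection}
Let $G\neq G_{24}$ be an irreducible finite complex reflection group of rank at least three, and let $\A$ be its reflection arrangement or a decone of it. The following are equivalent.
\begin{enumerate}
\item $\A$ has a universal canonically $q$-deformable basis in degrees $\leq2$.
\item Some basis admits a universal symmetric deformation.
\item $\A$ has a sign system.
\item $G$ is a real reflection group.
\end{enumerate}
\end{theorem}

\begin{proof}
If $G$ is real, intersect $\A$ with a generic real affine plane. This changes neither $A^1$, $A^2$ nor $\pi_1(M)$, by the Orlik--Solomon presentation and the Lefschetz theorem. So (4) implies (1) by Yoshinaga's theorem \cite[\S4.1]{Yq}. Example \ref{ex.canonical} shows that (1) implies (2), and Theorem \ref{thm.sign} shows that (2) implies (3).

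It remains to exclude sign systems when $G$ is not real. The pencils of size at least three are the same for the reflection arrangement and for its decones, so we can treat them together.

For $G(m,m,\ell)$, the mirrors involving only the first three coordinates satisfy condition (1) of Theorem \ref{intro.excluded}. So do the mirrors of the listed parabolic subgroups of $G_{29}$, $G_{33}$ and $G_{34}$. For $G(m,p,\ell)$ with $p<m$, the coordinate hyperplanes are mirrors, so condition (2) holds. It then holds for $G_{31}$ as well. Condition (3) holds for $G_{25}$, $G_{26}$ and $G_{32}$.

For $G_{27}$, consider the subgroup $\langle(123),(456),(12)(45)\rangle$ of $\mathfrak{A}_6$. It has nine involutions, and any two of them generate a dihedral group of order $6$. The group generated by the two corresponding reflections fixes a nonzero vector, so it maps injectively to $\mathfrak{A}_6$ and also has order $6$. The parabolic subgroup of rank two which contains it has order divisible by $6$, hence equals it. Thus any two of the nine mirrors lie in a pencil of size three made up of these mirrors. The nine mirrors therefore form a Steiner triple system. Such a system on nine points is unique, and it is the one in condition (1) for $m=3$.
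\end{proof}

\end{document}
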